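# On closed geodesics and mixing in CAT(0) spaces of higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that closed geodesics are dense in every compact, geodesically complete, locally CAT(0) space whose universal covering has no Euclidean or symmetric factor. We also determine when the geodesic flow is topologically mixing on its regular level sets. Euclidean and symmetric factors are allowed if the other factors have rank one. As an application we obtain a compact quotient of $\mathbb R^2\times T$, with $T$ a tree, all of whose regular level sets are mixing.

## 1 Introduction

Density of closed geodesics and topological mixing are classical features of compact manifolds of negative curvature. Eberlein [Eb1] obtained mixing under the visibility axiom. Mostow [Mos] proved density of periodic flats in compact locally symmetric spaces, and the work of Ballmann, Brin, Eberlein and Spatzier [BBE, BBS] gives density of closed geodesics in all compact manifolds of non-positive curvature. In higher rank the flow has first integrals, so mixing can be expected only on their level sets.

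For singular spaces, density is known in rank one [Bal] and for Euclidean buildings [BB]. Ricks [Ric] proved mixing in rank one, certain trees being the only exceptions. Charitos, Papadoperakis and Tsapogas [CPT] obtained mixing without a finite Bowen–Margulis measure for a class of hyperbolic CAT(0) spaces with connected boundary. Weyl chamber flows of semisimple groups are treated in [DG]. For a general geodesically complete space, Ballmann and Buyalo [BBu] asked whether a geometric action satisfies the duality condition, which is weaker than density of closed geodesics.

The recent preprint [RR] proves rank rigidity: such a space has rank one, is a symmetric space or a building, or is a product. For products, Caprace and Zadnik [CZ] produced regular elements, but to our knowledge neither density nor mixing has been established. Two difficulties arise:

**(n)** the groups induced on the factors need not be discrete;

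**(e)** the group may rotate the Euclidean factor with infinite order [LM], so that this factor does not split off in a finite covering.

In this work we prove density of periodic flats (Theorem 5) and give a necessary and sufficient condition for mixing (Theorem 6). Both hold without further hypothesis when there is no Euclidean or symmetric factor. In that case the deduction from [RR], [BB] and [Ric] is short, and most of our work concerns (n) and (e). The case we leave open is described at the end of the paper.

## 2 Definitions and Preliminaries

Let $Y$ be a proper, geodesically complete CAT(0) space. We write $GY$ for the space of unit speed lines with the compact-open topology, $(\phi_tv)(s)=v(s+t)$ for the geodesic flow, $-v$ for the reversed line and $v^\pm\in\partial Y$ for the endpoints.

**Definition 1.** Let $\Lambda$ be a group of isometries, and let $Z\subset GY$ be invariant under $\Lambda$ and the flow. The flow is *mixing on $Z$ mod $\Lambda$* if, for all non-empty open $U,V\subset Z$, we have $\Lambda\phi_tU\cap V\ne\emptyset$ for all large $t$. A line is *closed* if it is an axis of an element of $\Lambda$. A flat is *periodic* if its stabilizer in $\Lambda$ acts cocompactly on it.

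**Definition 2.** A line has *rank one* if it bounds no flat half-plane, and *zero width* if every line parallel to it has the same image. An isometry has rank one if it has a rank one axis. An *arithmetic tree* is a metric tree in which all distances between branch points lie in $c\mathbb Z$ for some $c>0$.

Throughout, $X$ is a proper, geodesically complete CAT(0) space. The group $\Gamma$ of isometries acts *geometrically* on $X$, that is, properly discontinuously and cocompactly.

**Theorem 3** ([CM, Th. 1.1, Add. 1.8, Th. 6.1]; see also [CZ]). *There is a splitting*
$$X=E\times M\times Y_1\times\dots\times Y_m ,$$
*where $E$ is Euclidean, $M$ is symmetric of non-compact type, and each $Y_i$ is irreducible with totally disconnected isometry group $G_i$. The product of the isometry groups of the factors has finite index in $\mathrm{Isom}(X)$. The pointwise stabilizer in $G_i$ of a ball is compact and open.*

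A *Clifford translation* is an isometry which translates $E$ and is the identity on the other factors.

**Standing Assumptions.** Each $Y_i$ satisfies one of the following conditions.

**(R)** $Y_i$ has a rank one isometry.

**(B)** Some group acts geometrically on $Y_i$, and the Clifford translations in $\Gamma$ form a lattice in $E$.

We show in Application 19 that these assumptions always hold when $E$ and $M$ are points. The following theorem is used only for factors satisfying (B).

**Theorem 4** ([RR, Theorem A]). *A non-trivial, locally compact, geodesically complete CAT(0) space with a geometric action contains a periodic rank one geodesic, or is a symmetric space or a Euclidean building of higher rank, or is a non-trivial metric product.*

Thus each $Y_i$ either satisfies (R), or satisfies (B) and is a locally finite thick building of dimension at least two. We call these the *rank one factors* and the *building factors*.

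Put $L=\mathrm{Isom}(M)^0$. By Selberg's lemma we may fix a finite index subgroup $\Gamma_0\subset\Gamma$ with the following properties:

- it preserves each factor, acts on $M$ through $L$, and preserves types in the building factors;
- its linear parts on $E$ form a torsion-free group with connected closure $K$.

Let $H$ be the closure of the image of $\Gamma_0$ in $\mathrm{Isom}(E)$.

A line $c\in GX$ has a velocity $e$ in $E$. Its component in $M$ has a type $\theta_0$, a vector in the closed Weyl chamber, and its component in a building factor likewise has a type $\theta_i$. In a rank one factor it has a speed $\theta_i\ge0$. We call $c$ *regular* if these types lie in the open chambers and these speeds are positive. Regular lines are dense in $GX$. The *level set* $Z(c)$ consists of the lines with the same $\theta_0,\dots,\theta_m$ and with Euclidean velocity in $Ke$.

Our main results are the following.

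**Theorem 5.** *Under the Standing Assumptions, closed geodesics are dense in $GX$. They may be chosen in periodic flats of dimension $\dim E+\operatorname{rank}M+\sum r_i$, where $r_i=1$ for a rank one factor and $r_i=\dim Y_i$ for a building factor.*

**Theorem 6.** *Under the Standing Assumptions, let $c$ be a regular line with Euclidean velocity $e$. The geodesic flow is mixing on $Z(c)$ mod $\Gamma_0$ if and only if*

*(i) no $Y_i$ is a building factor or an arithmetic tree, and*

*(ii) $H$ is transitive on $E\times Ke$.*

We will need the following known results.

**Proposition 7** ([Bal, III.2.3 and III.3.1–3.3], [Ham]).

*(a) If $v\in GY$ has rank one, then all pairs near $(v^-,v^+)$ are joined by lines. These lines have rank one and meet a fixed ball.*

*(b) If $v$ has rank one and $g_k^{\pm1}x\to v^\pm$, then $g_k$ has rank one for large $k$.*

*(c) A rank one isometry $g$ has north-south dynamics on $Y\cup\partial Y$. Each of its fixed points $g^\pm$ is joined to every other boundary point by a rank one line.*

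*(d) Suppose that $\Lambda$ contains a rank one isometry, has limit set $\partial Y$, and fixes no point of $\partial Y$, and that $Y\neq\mathbb R$. Then $\Lambda$ is minimal on $\partial Y$, and the pairs $(g^-,g^+)$ of its rank one elements are dense in $\partial Y\times\partial Y$. Consequently $\Lambda$ satisfies the duality condition, and some line has a dense orbit under $\Lambda$ and the flow.*

**Proposition 8.**

*(a) ([BB, Th. 8.9]) For a geometric action on a thick Euclidean building, periodic apartments are dense among all apartments.*

*(b) ([Eb2]) For a geometric action on $E\times M$, the Clifford translations induced by the group form a lattice in $E$.*

*(c) (Selberg, [Mos]) Let $a_t=\exp(t\theta_0)\in L$ with $\theta_0$ regular. Every identity neighborhood $\mathcal W$ contains an identity neighborhood $\mathcal U$ such that, for large $t$, each element of $\mathcal Ua_t\mathcal U$ has the form $wa_tzw^{-1}$, where $w,z\in\mathcal W$ and $z$ centralizes $\theta_0$.*

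### 2.1 Properties of isometries fixing balls

We call an axis in $Y_i$ *regular* if it has rank one (in a rank one factor) or regular type (in a building factor). The next lemma is essentially the closing lemma of [CZ].

**Lemma 9.** *Let $g\in G_i$ have a regular axis $v$ and translation length $\ell$, and let $R>0$. For all large $k$, and all $u,u'\in G_i$ fixing $\bar B(v(0),R)$ pointwise, the isometry $ug^ku'$ has translation length $k\ell$ and a regular axis which agrees with $v$ on $[-R,R]$.*

*Proof.* Put $\gamma=ug^ku'$ and $x=v(0)$. Then
$$[x,\gamma x]=u\,v([0,k\ell]),\qquad [\gamma^{-1}x,x]=u'^{-1}v([-k\ell,0]).$$
If $k\ell\ge R$, the union of these segments agrees with $v$ on $[-R,R]$. Hence the $\gamma$-translates of $[x,\gamma x]$ form a local geodesic, which is the required axis. In a building it has the type of $v$.

Suppose that $v$ has rank one and that the new axis bounds a flat half-plane for arbitrarily large $k$. Then $v([0,k\ell])$ is a side of flat rectangles of every height. Applying $g^{-\lfloor k/2\rfloor}$ and passing to a limit, we find a flat half-plane bounded by $v$, a contradiction. ∎

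Given balls $B_j\subset Y_j$, we use the following notation:

- $\Delta\subset\Gamma_0$ is the subgroup fixing every $B_j$ pointwise;
- $\Gamma_i\subset\Gamma_0$ is the subgroup fixing $B_j$ pointwise for $j\ne i$;
- $\Lambda_i$ is the image of $\Gamma_i$ in $G_i$.

**Lemma 10.**

*(a) $\Delta$ acts geometrically on $E\times M$, and $\Gamma_i$ acts geometrically on $E\times M\times Y_i$.*

*(b) $\Delta$ acts on $E$ by translations, and these include a lattice.*

*(c) For $g\in G_i$ and an open subgroup $U\subset G_i$, we have $\Lambda_i\cap Ug^kU\ne\emptyset$ for arbitrarily large $k$.*

*(d) If $Y_i$ is a rank one factor, then $\Lambda_i$ contains a rank one isometry and fixes no point of $\partial Y_i$.*

*Proof.* (a) A uniform lattice meets an open subgroup in a uniform lattice of that subgroup. Apply this to $\Gamma_0$, using Theorem 3.

(b) By Proposition 8(b), $\Delta$ induces a lattice of Clifford translations of $E\times M$. The linear parts of $\Delta$ preserve this lattice, so they form a finite group. This group is torsion-free, hence trivial.

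(c) The group $\Gamma_i$ is a lattice in
$$\mathcal G=\mathrm{Isom}(E)\times L\times G_i\times\prod_{j\ne i}\mathrm{Fix}(B_j).$$
Replacing $G_i$ by $U$ gives an open subgroup of $\mathcal G$. Apply Poincaré recurrence for right multiplication by $g$ to the image of this subgroup in $\Gamma_i\backslash\mathcal G$.

(d) The first assertion follows from (c) and Lemma 9. Suppose that $\Gamma_i$ fixes $\xi\in\partial Y_i$. Let $r$ be a ray to $\xi$ in $E\times M\times Y_i$, and choose $\gamma_k\in\Gamma_i$ with $d(\gamma_kr(0),r(k))$ bounded.

Each element $s$ of a finite generating set has bounded displacement along $r$. So $\gamma_k^{-1}s\gamma_k$ takes finitely many values, and along a subsequence it is constant for every $s$. Thus some $z=\gamma_k\gamma_l^{-1}$ is central and acts non-trivially on $Y_i$.

The displacement function of $z$ on $Y_i$ is $\Lambda_i$-invariant, hence bounded. It is convex on each line, hence constant. By [BH, II.6.15], $Y_i$ splits off a line, a contradiction. ∎

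The symmetric factor will be handled by the next lemma, in which $a_t=\exp(t\theta_0)$ with $\theta_0$ regular.

**Lemma 11.** *Let $U_0,V_0\subset L$ be non-empty and open, and let $\varepsilon>0$. For all large $|t|$ and every $g\in L$ there is $\delta\in\Delta$ which translates $E$ by less than $\varepsilon$ and satisfies $\delta gU_0a_t\cap V_0\ne\emptyset$.*

*Proof.* Let $Q=\Delta\backslash(E\times L)$, a compact space with an invariant probability measure $\mu$. Let $Q_0$ be the closure of the $L$-orbit of the identity coset. Let $W\subset E$ be the open ball of radius $\varepsilon/4$ about $0$, and let $\mathcal V$ be the image of $W\times V_0$ in $Q$.

By compactness, there are a non-empty open set $U'\subset L$ and finitely many points $x_j\in Q_0$ with the following property: for every $x\in Q_0$, the set $x(2W\times U_0)$ contains one of the sets $\mathcal U_j=x_j(W\times U')$.

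The open sets $\mathcal U_jL$ and $\mathcal VL$ intersect, because the first is a neighborhood of $x_j$ and the second contains a dense subset of $Q_0$. Let $P$ be the orthogonal projection of $L^2(Q)$ onto the $L$-invariant functions. For an open set $O$, the function $P1_O$ is positive almost everywhere on $OL$. Since $a_t$ diverges in every simple factor of $L$, the Howe–Moore theorem [HM] gives
$$\mu(\mathcal U_ja_t\cap\mathcal V)\longrightarrow\langle P1_{\mathcal U_j},P1_{\mathcal V}\rangle>0 .$$
Now take for $x$ the coset of $(0,g)$. ∎

## 3 Density of closed geodesics

### 3.1 Rank one factors

In this subsection and in Section 4.1, $Y$ is a rank one factor and $\Lambda$ is one of the groups $\Lambda_i$ acting on it. It is cocompact and, by Lemma 10(d), Proposition 7(d) applies to it. It is not assumed discrete. For discrete groups, the following lemma goes back to [Ric].

**Lemma 12.** *Rank one lines of zero width are dense in $GY$.*

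*Proof.* For a rank one line $u$, let $C(u)$ be the cross-section through $u(0)$ of the parallel set of $u$. It is compact and convex. Put
$$r(u)=\max_{y\in C(u)}d(u(0),y).$$
If $u_k\to u$, then the sets $C(u_k)$ are uniformly bounded by Proposition 7(a), and they accumulate only in $C(u)$. Hence $r$ is upper semicontinuous. It is also invariant under $\Lambda$ and the flow.

Let $v$ have a dense orbit. It has rank one, because rank one lines form a non-empty open invariant set. By semicontinuity, $r_0=r(v)$ is the minimum of $r$. It suffices to show that $C(v)$ is a point.

Suppose that $y\in C(v)$ and $y\ne v(0)$. Let $v'$ be the parallel line with $v'(0)=y$, and let $v_k\to v'$ lie in the orbit of $v$. Every accumulation point of the sets $C(v_k)$ lies within $r_0$ of both $y$ and $v(0)$. By the CAT(0) inequality, it lies within
$$\sqrt{r_0^2-d(y,v(0))^2/4}$$
of their midpoint $p$. So, for large $k$, the set $C(v_k)$ lies in a ball about $p$ of radius less than $r_0$.

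Project $p$ onto $C(v_k)$. The line parallel to $v_k$ through this projection has $r<r_0$, a contradiction. ∎

**Proposition 13.** *Let $N$ be a non-trivial normal subgroup of $\Lambda$. Then $N$ satisfies the hypotheses of Proposition 7(d) and is not abelian. The axes of its rank one elements are dense in $GY$.*

*Proof.* Let $1\ne n\in N$. If $n$ fixed $\partial Y$ pointwise, it would translate every line of zero width along itself. By Lemma 12 its displacement would be constant, and $Y$ would split off a line. So there is a non-empty open set $O\subset\partial Y$ with $nO\cap O=\emptyset$.

Choose a rank one element $g\in\Lambda$ with $g^\pm\in O$, and put
$$h_k=g^kng^{-k}n^{-1}\in N .$$
North-south dynamics gives $h_kx\to g^+$ and $h_k^{-1}x\to ng^+$. By Proposition 7(b) and (c), $h_k$ has rank one for large $k$.

The limit set of $N$ and its fixed set in $\partial Y$ are closed and $\Lambda$-invariant. By minimality, the first is $\partial Y$ and the second is empty. In particular $N$ is not abelian, since it would then fix $h_k^+$.

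Finally, let $v$ have rank one and zero width. Choose rank one elements of $N$ whose pairs of fixed points converge to $(v^-,v^+)$. By Proposition 7(a), their axes, suitably parametrized, subconverge to a line parallel to $v$, hence to $v$. Lemma 12 completes the proof. ∎

### 3.2 Proof of density

Let $T_i\subset\Gamma_i$ be the subgroup acting on $E$ by translations, and let $N_i\subset T_i$ be the subgroup acting trivially on $E$. The following proposition removes difficulty (e).

**Proposition 14.** *For every choice of the balls $B_j$:*

*(a) if $Y_i$ is a rank one factor, then $N_i$ acts non-trivially on $Y_i$;*

*(b) regular axes of elements of $T_i$ are dense in $GY_i$.*

*Proof.* (a) Suppose that $N_i$ acts trivially on $Y_i$. Since $[T_i,T_i]\subset N_i$, the image of $T_i$ in $\Lambda_i$ is abelian and normal. By Proposition 13 it is trivial.

Hence $T_i$ acts properly on $E\times M$. It acts cocompactly there because it contains $\Delta$. By Proposition 8(b) it induces a lattice of Clifford translations of $E\times M$, and $\Gamma_i$ normalizes this lattice. The linear parts of $\Gamma_i$ therefore form a finite group, which must be trivial. So $T_i=\Gamma_i$. This is impossible, since $\Gamma_i$ is cocompact on $Y_i$.

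(b) For a rank one factor, apply Proposition 13 to the image of $N_i$.

For a building factor, $\Gamma$ normalizes a lattice of Clifford translations by (B), so $T_i=\Gamma_i$. Apply Proposition 8(a) to the geometric action provided by (B). It shows that regular axes of elements of $G_i$ are dense in $GY_i$. By Lemmas 10(c) and 9, each of these axes agrees, on any prescribed interval, with a regular axis of an element of $\Lambda_i$. ∎

*Proof of Theorem 5.* It suffices to approximate a regular line $c$. Write its component in $M$ as $s\mapsto ka_so$, with $k\in L$ and $a_s=\exp(s\theta_0)$. Let $c_i$ be its component in $Y_i$, reparametrized with unit speed. Fix $R>0$ and $0<\varepsilon<1$, and take $B_i=\bar B(c_i(0),R+1)$.

By Proposition 14 choose $g_i\in T_i$ with a regular axis $v_i$ in $Y_i$ which is $\varepsilon$-close to $c_i$ on $[-R,R]$. Let $\ell_i$ be the translation length of $g_i$ on $Y_i$. For large $t$ put $k_i=\lfloor t|\theta_i|/\ell_i\rfloor$. By Lemma 10(b) there is $a\in\Delta$ such that
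$$\gamma'=a\,g_1^{k_1}\cdots g_m^{k_m}$$
translates $E$ by $te+O(1)$.

Take $\mathcal W$ small and $\mathcal U=\mathcal U^{-1}$ as in Proposition 8(c). Apply Lemma 11 at time $-t$ with $U_0=V_0=k\mathcal U$. We obtain $\delta\in\Delta$, translating $E$ by less than $1$, such that the $L$-component of $\gamma=\delta\gamma'$ lies in $k\mathcal Ua_t\mathcal Uk^{-1}$.

The element $\gamma$ acts as follows.

- On $E$ it is a translation by $te+O(1)$.
- On $M$ it has translation vector $t\theta_0+O(1)$, and an axis as close as we wish to the component of $c$.
- On $Y_i$ it has the form $ug_i^{k_i}u'$, with $u,u'$ fixing $B_i$. By Lemma 9 it has translation length $t|\theta_i|+O(1)$, and a regular axis agreeing with $v_i$ on $[-R,R]$.

Traverse these axes with speeds proportional to the translation lengths. This gives an axis of $\gamma$ in $X$. Letting $t\to\infty$, and then improving $R$, $\varepsilon$ and $\mathcal W$, we see that such axes accumulate at $c$.

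It remains to find the flat. The centralizer $C_\gamma$ of $\gamma$ in $\Gamma_0$ acts cocompactly on $\mathrm{Min}(\gamma)$ [Rua]. This set is the product of $E$, a maximal flat of $M$, an apartment in each building factor, and a set $\mathbb R\times C_i$ with $C_i$ compact in each rank one factor.

In a rank one factor, $C_\gamma$ permutes the axes of $\gamma$. The orbits of $G_i$ in $Y_i$ are locally finite by Theorem 3, and every such axis meets a fixed compact set in a segment of one full period. So the chosen axis has a finite $C_\gamma$-orbit. A finite index subgroup of $C_\gamma$ therefore preserves the flat obtained by replacing each $\mathbb R\times C_i$ with the chosen axis, and it acts cocompactly on this flat. ∎

## 4 Mixing of the geodesic flow

### 4.1 Strong stable sets in one factor

We keep $Y$, $\Lambda$ and $N$ as in Proposition 13. Following [Eb1] and [CPT], we deduce mixing from the density of the strong stable set of a closed geodesic. As in [CPT], connected subsets of the boundary are used to exclude periodicity. The link with cross ratios is due to Dal'Bo [Dal], and the tree alternative, for discrete groups, to Ricks [Ric].

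Let $\mathcal H$ be the space of Busemann functions on $Y$, with all additive normalizations. For $v\in GY$ let $b_v\in\mathcal H$ be the function centered at $v^+$ with $b_v(v(0))=0$. Thus
$$b_{\phi_tv}=b_v+t,\qquad b_{-\phi_tv}=b_{-v}-t .$$

Fix $o\in Y$. For $\xi\in\partial Y$ let $b_\xi$ be the function centered at $\xi$ which vanishes at $o$. If $\xi$ and $\eta$ are joined by a line, put
$$\beta(\xi,\eta)=\min_Y(b_\xi+b_\eta).$$
The minimum is attained along every line joining $\xi$ and $\eta$. By Proposition 7(a), $\beta$ is continuous near the pair of endpoints of any rank one line.

**Lemma 15.** *Let $\lambda>0$. Suppose that $f:\mathcal H\to S^1$ is continuous, that $f(b+t)=e^{\mathrm i\lambda t}f(b)$, and that $f(b_v)f(b_{-v})$ does not depend on $v\in GY$. Then $Y$ is an arithmetic tree.*

*Proof.* Put $a(\xi)=f(b_\xi)$. For some constant $\kappa$ and all pairs joined by a line,
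$$e^{\mathrm i\lambda\beta(\xi,\eta)}=\kappa\,a(\xi)a(\eta).\tag{1}$$

*Step 1: every line has rank one.* Otherwise the boundary of a flat half-plane contains an arc $C$ of length less than $\pi$, with distinct endpoints $\xi_0,\xi_1$. Let $F$ be the set of attracting points of rank one elements of $\Lambda$. No two points of $C$ are joined by a line, so $F\cap C=\emptyset$ by Proposition 7(c). Moreover, for $\eta\in F$ the function $\beta(\cdot,\eta)$ is continuous on $\partial Y\setminus\{\eta\}$.

Let $\eta,\eta'\in F$. By (1), the function $\beta(\cdot,\eta)-\beta(\cdot,\eta')$ is constant modulo $2\pi/\lambda$. Since $C$ is connected, it is constant on $C$. Hence
$$D=\beta(\xi_0,\eta)-\beta(\xi_1,\eta)$$
does not depend on $\eta\in F$.

Choose $\eta_1,\eta_2,\eta_3\in F$ with disjoint open neighborhoods $O_1,O_2,O_3$. There is $D'$ such that $|\beta(\cdot,\eta_j)|\le D'$ outside $O_j$. Given $\gamma\in\Lambda$, some $O_j$ contains neither $\gamma^{-1}\xi_0$ nor $\gamma^{-1}\xi_1$. From
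$$\beta(\xi,\gamma\eta_j)=\beta(\gamma^{-1}\xi,\eta_j)+b_\xi(\gamma o)+b_{\gamma\eta_j}(\gamma o)$$
we obtain
$$|b_{\xi_0}(\gamma o)-b_{\xi_1}(\gamma o)-D|\le2D'.$$
By cocompactness, $b_{\xi_0}-b_{\xi_1}$ is bounded on $Y$. But on the half-plane it is a non-constant affine function, and it is unbounded along the ray to $\xi_0$. This is a contradiction.

*Step 2: $Y$ is a tree.* The base point $o$ is arbitrary. Let $B=\bar B(o,1)$. The endpoint pairs of lines meeting $B$ form a compact set. By Step 1, $\beta$ is defined and uniformly continuous on a neighborhood of this set.

Let $\eta_k\to\eta$ in $\partial Y$, and write $a(\eta_k)/a(\eta)=e^{\mathrm i\lambda c_k}$ with $c_k\to0$. For $x\in B$, geodesic completeness provides lines through $x$ with endpoint pairs $(\xi,\eta)$ and $(\xi_k,\eta_k)$. The two differences
$$\beta(\xi,\eta_k)-\beta(\xi,\eta),\qquad\beta(\xi_k,\eta_k)-\beta(\xi_k,\eta)$$
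tend to $0$ uniformly in $x$. By (1), both equal $c_k$ for large $k$. Therefore
$$b_\xi(x)+b_{\eta_k}(x)\ge\beta(\xi,\eta_k)=b_\xi(x)+b_\eta(x)+c_k,$$
$$b_{\xi_k}(x)+b_\eta(x)\ge\beta(\xi_k,\eta)=b_{\xi_k}(x)+b_{\eta_k}(x)-c_k .$$
So $b_{\eta_k}-b_\eta=c_k$ on $B$.

The ray from $o$ to $\eta$ leaves $B$ at the unique minimum point of $b_\eta|_B$. We have thus shown that the radial map from $\partial Y$ onto the unit sphere about $o$ is locally constant. This sphere is therefore finite, and $B$ is a finite tree. As $o$ was arbitrary, $Y$ is a locally finite tree.

*Step 3: the tree is arithmetic.* Let $x\ne y$ be branch points. Choose a line $(\xi,\xi')$ meeting $[x,y]$ only in $x$, and a line $(\eta,\eta')$ meeting it only in $y$. Then
$$\beta(\xi,\xi')+\beta(\eta,\eta')-\beta(\xi,\eta)-\beta(\xi',\eta')=-2d(x,y).$$
By (1), $d(x,y)\in(\pi/\lambda)\mathbb Z$. ∎

**Proposition 16.** *Suppose that $Y$ is not an arithmetic tree, and let $c$ be an axis of an element of $N$. For every non-empty open $U\subset GY$ and every $s\in\mathbb R$ there is $u\in NU$ with $b_u=b_c+s$.*

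*Proof.* Let $\ell$ be the translation length of the given element. The orbit $Nb_c$ is invariant under addition of $\ell$. The compact space $\mathcal H/\ell\mathbb Z$ is a circle extension of the minimal $N$-space $\partial Y$. We first show that it is minimal.

Let $S$ be a minimal subset, and let $P$ be the closed subgroup of those $t\in\mathbb R/\ell\mathbb Z$ with $S+t=S$. The translates of $S$ are minimal and cover the space, so $S$ meets each fiber in one coset of $P$. If $P$ is finite of order $k$, the formula
$$f(b+t)=e^{2\pi\mathrm ikt/\ell}\qquad(b\in S)$$
defines a continuous $N$-invariant function. Then $f(b_v)f(b_{-v})$ is invariant under $N$ and the flow. It is constant, because there is a dense orbit. This contradicts Lemma 15. Hence $P$ is the whole circle, and $Nb_c+s$ is dense in $\mathcal H$.

It remains to observe that the map $v\mapsto b_v$ is open. Given $v$, $R$ and a function $b$ near $b_v$, take the ray from $v(-R)$ to the center of $b$. Extend it to a line $v'$, parametrized so that $b_{v'}=b$. As $b\to b_v$, the line $v'$ converges to $v$ uniformly on $[-R+1,R]$. ∎

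**Proposition 17.** *If $Y$ is not an arithmetic tree, the flow on $GY$ is mixing mod $N$.*

*Proof.* Let $U,V$ be non-empty, open and $N$-invariant, and let $t_k\to\infty$. It suffices to find a subsequence along which $\phi_{t_k}U\cap V\ne\emptyset$.

Let $h\in N$ translate an axis $c$ by $\ell$. After passing to a subsequence, $t_k=\tau_k+o(1)$, where $\tau_k=s+m_k\ell$ with $m_k\in\mathbb Z$ and $s$ fixed. Apply Proposition 16 to $c$ and to $-c$. We obtain $u\in U$ and $w\in V$ with
$$b_u=b_c,\qquad b_{-w}=b_{-c}-s .$$
Choose $R$ so that lines close to $u$ on $[-R,R]$ lie in $U$, and lines close to $w$ on $[-R,R]$ lie in $V$. Put $p=u(-R)$ and $q_k=h^{m_k}w(R)$. Then $b_c(p)=R$ and $b_{-c}(q_k)=R+\tau_k$. We claim that
$$d(p,q_k)=\tau_k+2R+o(1).\tag{2}$$

By the definition of Busemann functions, the distances from $c(\tau_k/2)$ to $p$ and to $q_k$ are both $\tau_k/2+R+o(1)$. This gives the upper bound.

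For the lower bound, let $y_k$ be the midpoint of $[p,q_k]$. Since Busemann functions are 1-Lipschitz,
$$d(p,q_k)\ge\tau_k+2R-(b_c+b_{-c})(y_k).$$
By convexity, the segments $[p,q_k]$ stay at bounded distance from $c$. Recenter them near $y_k$ by powers of $h$. Every limit is then a line parallel to $c$. The function $b_c+b_{-c}$ is $h$-invariant and vanishes on such lines. So $(b_c+b_{-c})(y_k)\to0$, and (2) follows.

Extend $[p,q_k]$ to a line $z_k$ with $z_k(-R)=p$. Since $q_k\to c^+=u^+$, we have $z_k\to u$ on $[-R,R]$. Since $h^{-m_k}p\to c^-=w^-$, equation (2) gives $h^{-m_k}\phi_{t_k}z_k\to w$ on $[-R,R]$. Thus $z_k\in U$ and $\phi_{t_k}z_k\in V$ for large $k$. ∎

### 4.2 Proof of topological mixing

The level set of a regular line is a product
$$Z(c)=(E\times Ke)\times Z_0\times Z_1\times\dots\times Z_m .$$
Here $Z_0$ is the quotient of $L$ by a compact group, with the flow given by right multiplication by $a_t$. For a rank one factor, $Z_i=GY_i$, with the flow running at speed $\theta_i$.

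**Lemma 18.** *Conditions (i) and (ii) of Theorem 6 are necessary for mixing.*

*Proof.* An isometric flow on a space with more than one point is not mixing. In each case we find such a flow as a continuous factor of $Z(c)/\Gamma_0$.

For an arithmetic tree with constant $c_0$, record the position of $v(0)$ along $v$ relative to the branch points, modulo $c_0$. This gives a rotation of the circle.

In a building factor, a regular line $v$ lies in a unique apartment. Identify this with the model apartment, preserving types and sending the direction of $v$ into the fundamental chamber. The identification is unique up to the translation lattice of the affine Weyl group. So $v(0)$ determines a point of a torus, continuously in $v$, and the induced flow is linear.

Finally, $H$ contains a lattice of translations by Lemma 10(b), so its linear parts fill $K$. Hence
$$(E\times Ke)/H=E/H_e ,$$
where $H_e$ consists of the elements whose linear part fixes $e$. The flow $x\mapsto x+te$ is isometric on this quotient, and the quotient is a point only if (ii) holds. ∎

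*Proof of Theorem 6.* Assume (i) and (ii). Consider non-empty open sets
$$U=U_E\times U_0\times\prod_iU_i,\qquad V=V_E\times V_0\times\prod_iV_i .$$
We may assume that $U_i$ and $V_i$, for $i\ge1$, are basic neighborhoods defined by a bounded time interval. Choose balls $B_i$ so large that every isometry fixing $B_i$ pointwise preserves $U_i$ and $V_i$. Let $\Delta$ be the group associated with these balls. Choose $\varepsilon>0$ and a non-empty open set $V_E'$ whose translates by less than $\varepsilon$ lie in $V_E$.

*The Euclidean factor.* Fix $z\in U_E$. By Lemma 10(b) there are $\alpha_t\in\Delta$ such that all the points $\alpha_t\phi_tz$ lie in one compact subset of $E\times Ke$. By (ii) and compactness, there is a finite set $F\subset\Gamma_0$ such that, for every $t$, some $f=f_t\in F$ satisfies
$$f\alpha_t\phi_tz\in V_E' .$$

*The rank one factors.* Choose larger balls $B_i'\supset B_i\cup FB_i$, and form the groups $N_i$ using these balls. By Proposition 14(a), the image of $N_i$ is a non-trivial normal subgroup of the corresponding $\Lambda_i$. Since $F$ is finite, Proposition 17 gives, for all large $t$, elements $n_i\in N_i$ with
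$$n_i\,\phi_t(fU_i)\cap V_i\ne\emptyset .$$
Put $\gamma'=n_m\cdots n_1f\alpha_t$.

*The symmetric factor.* Lemma 11 holds uniformly in $g$. For all large $t$ it therefore gives $\delta\in\Delta$, translating $E$ by less than $\varepsilon$, with
$$\delta\gamma'\phi_tU_0\cap V_0\ne\emptyset .$$

Let $\gamma=\delta\gamma'$. The $n_i$ act trivially on $E$, so $\gamma\phi_tz\in V_E$. On $Y_i$ the element $\gamma$ has the form $u\,n_i\,u'f\alpha_t$, where $\alpha_t$ preserves $U_i$, the isometry $u'$ preserves $fU_i$, and $u$ preserves $V_i$. Hence $\gamma\phi_tU_i\cap V_i\ne\emptyset$ for every $i$. Altogether, $\gamma\phi_tU\cap V\ne\emptyset$ for all large $t$. Together with Lemma 18, this proves the theorem. ∎

## 5 Examples and Applications

### 5.1 Spaces without symmetric factors

**Application 19.** *Suppose that $M$ is a point and that the Clifford translations in $\Gamma$ form a lattice in $E$. Then the conclusions of Theorems 5 and 6 hold. In particular, they hold whenever $\mathrm{Isom}(X)$ is totally disconnected.*

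*Proof.* The group $\Gamma_i$ acts geometrically on $E\times Y_i$. It contains a lattice of translations of $E$ acting trivially on $Y_i$. So $\Lambda_i$ acts geometrically on $Y_i$, and (B) holds. ∎

**Corollary 20.** *Under the Standing Assumptions, $\Gamma$ satisfies the duality condition.*

*Proof.* Given $v\in GX$, choose axes $v_k\to v$ of elements $\gamma_k$. For sufficiently large powers $j_k$ we have $\gamma_k^{\pm j_k}x\to v^\pm$. ∎

This answers the question of [BBu] for these spaces. We claim no priority for this corollary, which can also be approached directly from [RR].

### 5.2 Examples with a Euclidean factor

For a compact Riemannian manifold of non-positive curvature, $K$ is trivial and no factor is a tree or a building. By Theorem 6, the regular level sets are mixing exactly when $\Gamma_0$ induces a dense group of translations of $E$. For singular spaces the Euclidean direction need not even be a first integral. We show this with a variant of the groups of Leary and Minasyan [LM].

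Let $\rho$ be the rotation of $\mathbb R^2$ with cosine $3/5$ and sine $4/5$. It has infinite order. It carries the subgroup $\langle(2,-1),(1,2)\rangle$ of index five in $\mathbb Z^2$ onto $\langle(2,1),(-1,2)\rangle$. Let $\Gamma$ be the HNN extension of $\mathbb Z^2$ with two stable letters, each inducing this isomorphism. Let $T$ be its Bass–Serre tree, with the two orbits of edges given lengths $1$ and $\sqrt2$.

Let $\mathbb Z^2$ act on $\mathbb R^2$ by translations, and let both stable letters act by $\rho$. Vertex stabilizers then act on $\mathbb R^2$ as lattices of translations. So $\Gamma$ acts freely and geometrically on $\mathbb R^2\times T$, and (R) holds.

**Application 21.** *Closed geodesics are dense in the compact space $(\mathbb R^2\times T)/\Gamma$. For each $0\le\sigma<1$, the geodesic flow is mixing on the set of lines with Euclidean speed $\sigma$.*

*Proof.* The linear parts form the infinite cyclic group $\langle\rho\rangle$, so we may take $\Gamma_0=\Gamma$ and $K=SO(2)$. The lattices $\rho^k\mathbb Z^2$ generate a dense subgroup of $\mathbb R^2$. Hence $H$ is the group of all orientation preserving isometries of the plane. The tree is not arithmetic, and Theorems 5 and 6 apply. ∎

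If both edge lengths equal $1$, closed geodesics remain dense but no regular level set is mixing.

We have not proved Theorems 5 and 6 when $X$ has a Euclidean or symmetric factor together with a factor $Y_i$ satisfying neither (R) nor (B). There $\Lambda_i$ may be non-discrete, and Theorem 4, as stated, gives no information about $Y_i$. We expect both theorems to remain true in that case.
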